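\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.6cm]{geometry}
\def \h#1{\widehat{#1}}
\def \t#1{\widetilde{#1}}
\def \th#1{\widehat{\widetilde{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\capa}{\operatorname{cap}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks[4]

\begin{document}
\title{Theta functions, convex lattice chains and doubly periodic solutions of quadrilateral equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All positive doubly periodic solutions of the lattice potential modified KdV equation are
determined, for every period lattice and all real nonzero spacing parameters with $p^2\neq q^2$.
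They form finitely many families of theta function solutions. These are labelled by convex
lattice chains, and a chain carries exactly one family once $p/q$ exceeds a threshold.
As a result, on an $N\times M$ torus with comparable sides both the largest genus and the logarithm
of the number of families are of order $(NM)^{1/3}$. B\"acklund transformations then give
doubly periodic solutions of multiquadratic equations.

\vspace{10pt}\noindent
{\bf Keywords:} quadrilateral equations, periodic solutions, theta functions, harmonic measure,
convex lattice chains, B\"acklund transformation
\end{abstract}

\section{Introduction}\label{sec-1}

Many exact solutions are now known for the quadrilateral equations of the Adler-Bobenko-Suris
list \cite{ABS}, and some for their multiquadratic counterparts \cite{AN}. For the former they include
solitons on elliptic backgrounds \cite{NA,LSZZ} and finite genus solutions (cf.\ \cite{BP,CZ,XCN}).

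A basic member of this class is the lattice potential modified Korteweg-de Vries (lpmKdV) equation
\begin{equation}\label{mkdv}
p(u\t u-\h u\th u)-q(u\h u-\t u\th u)=0,
\end{equation}
where $u=u_{n,m}$, $\t u=u_{n+1,m}$, $\h u=u_{n,m+1}$. Zhang and Zhang \cite{ZZ} read addition
formulae as B\"acklund transformations (BTs), and so obtained trigonometric and elliptic solutions of
\eqref{mkdv} and of related equations. They also proposed to impose periods $N$ and $M$ in the two
directions. Their example $u=\sin(2\pi n/N+2\pi m/M)$ needs the special value
$p/q=\sin(2\pi/N)/\sin(2\pi/M)$, and all their solutions have genus at most one.

Finite genus solutions do not settle this periodic problem, because in general they are only
quasi-periodic. For given $p,q$, double periodicity imposes $2g$ transcendental conditions on
$2g$ branch points. For continuous equations, conditions of this kind have been studied through
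local nondegeneracy of the frequency map \cite{Kr,BK} and through isoperiodic deformations \cite{GS}
(cf.\ \cite{DS} for their relation to harmonic measure). For the elliptic sinh-Gordon equation there are
density theorems \cite{CS} and deformation invariants \cite{HOS}. We know of no work that decides, for a
nonlinear quadrilateral equation, which frequencies occur and how many curves carry them.

In this paper we answer these questions for positive solutions of \eqref{mkdv}. By reflecting or
interchanging $n$ and $m$, any real nonzero $p,q$ with $p^2\ne q^2$ are brought to $p>q>0$, which we assume.
Let $\Lambda\subset\Z^2$ be a sublattice of finite index, and
$\Lambda^*=\{V\in\R^2: V\cdot\Lambda\subset\Z\}$. A \emph{chain} $\Gamma$ of genus $g\geq0$ is a sequence of points
$V_j=(\xi_j,\eta_j)$ from $V_0=(0,0)$ to $V_{g+1}=(\frac12,\frac12)$ such that both coordinates strictly increase and
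\begin{equation}\label{chain}
\sigma_0>\sigma_1>\dots>\sigma_g,\qquad \sigma_j=\frac{\xi_{j+1}-\xi_j}{\eta_{j+1}-\eta_j}.
\end{equation}
We write $\xi=(\xi_1,\dots,\xi_g)$, $\eta=(\eta_1,\dots,\eta_g)$ and $\mathbf d=(\frac12,\dots,\frac12)$.
We show that every positive $\Lambda$-periodic solution has the form
\begin{equation}\label{sol}
u_{n,m}=a\,b^{(-1)^{n+m}}\,\frac{\theta(n\xi+m\eta+Z+\mathbf d)}{\theta(n\xi+m\eta+Z)},
\qquad a,b>0,\quad Z\in\R^g/\Z^g,
\end{equation}
for a chain with $V_1,\dots,V_g\in\Lambda^*$. Conversely, each chain has a finite threshold $\rho(\Gamma)$.
The chain belongs to exactly one curve if $p/q>\rho(\Gamma)$, and to none otherwise (Theorem \ref{T1}).
An explicit bound on $\rho(\Gamma)$ then gives, for every fixed $p/q$, the true order of growth of the
largest genus and of the number of families (Theorem \ref{T2}).

The rest of the paper has five sections. In Sec.\ref{sec-2} we adapt the standard finite-gap
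method to positive solutions. The periodicity conditions are solved in Sec.\ref{sec-3}, which is the
main step. Sec.\ref{sec-4} treats large periods and Sec.\ref{sec-5} other equations.
Sec.\ref{sec-6} collects the results and the remaining questions.

\section{Solutions in theta functions}\label{sec-2}

\subsection{Construction}\label{sec-2-1}

Consider the curve
\begin{equation}\label{curve}
\mu^2=-\lambda\Delta(\lambda),\qquad \Delta=\prod_{i=1}^{2g}(\lambda-\lambda_i),\qquad 0<\lambda_1<\dots<\lambda_{2g},
\end{equation}
and the set $\Sigma=[0,\lambda_1]\cup[\lambda_2,\lambda_3]\cup\dots\cup[\lambda_{2g},\infty]$, with bands
$\Sigma_0,\dots,\Sigma_g$. The real points form an oval $\fo_0$ over $[-\infty,0]$ and ovals
$\fo_1,\dots,\fo_g$ over the closed gaps. On $\fo_0$ we use the coordinate $k=\mu/\sqrt\Delta$, so that
$k^2=-\lambda$. Let $\fp_0,\fp,\fq,\fp_\infty$ be the points $k=0,\,1/p,\,1/q,\,\infty$.

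Take $D=D_1+\dots+D_g$ with $D_j\in\fo_j$. The divisors $D$ and $D-D_j+\fp_\infty$ contain no fibre of
$\lambda$, so they are nonspecial. By the Riemann-Roch theorem there is a real function $Y$ with pole
divisor exactly $D+\fp_\infty$, unique up to affine changes. It has degree $g+1$ and one simple pole on each
oval. Hence it takes each real value once on each oval, simply, and nowhere else. For a given $C>0$ we can therefore
normalise $Y=Y_{D,C}$ by
\begin{equation}\label{Yexp}
Y=Ck+C'k^2+O(k^3)\ \ \text{at }\fp_0,\qquad\text{and then}\qquad Y=v^2k+O(1)\ \ \text{at }\fp_\infty,\quad v>0.
\end{equation}

Defining $X_1=pY(\fp)>0$ and $X_2=qY(\fq)>0$, we introduce the two steps
\begin{equation}\label{ric}
\t Y=\frac{Y+p\lambda X_1}{1-pY/X_1},\qquad \h Y=\frac{Y+q\lambda X_2}{1-qY/X_2}.
\end{equation}
The first denominator has divisor $\fp+\t D-\fp_\infty-D$, where $\t D$ has one point on each of $\fo_1,\dots,\fo_g$.
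The numerator also vanishes at $\fp$. Expanding at $\fp_0$ and $\fp_\infty$ we find
\begin{equation}\label{step}
\t Y=Y_{\t D,C},\qquad \t D+\fp\sim D+\fp_\infty,\qquad v\t v=X_1,\qquad \t{C'}-C'=p\,(C^2/X_1-X_1),
\end{equation}
and similarly in the $m$-direction. A nonspecial divisor of degree $g$ is determined by its class, so the two steps commute.
They are invertible, since by Sec.\ref{sec-2-2} they are translations of a torus.
Compatibility of the two equations for $C'$ is \eqref{mkdv} for $v$, multiplied by the positive factor
$1+C^2/(v\t v\h v\th v)$. Thus $v$ solves \eqref{mkdv}, and so does $v\,b^{(-1)^{n+m}}$.

\subsection{Explicit form}\label{sec-2-2}

Let $H_j$, $1\le j\le g$, be the bounded harmonic function on $\mathbb C\setminus\Sigma$ which equals $1$ on
$\Sigma_0,\dots,\Sigma_{j-1}$ and $0$ on the other bands. We identify $\mathbb C\setminus\Sigma$ with the sheet containing $\fp$ and $\fq$.
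By reflection, the forms $\partial H_j$ extend to holomorphic differentials. They are real on the ovals, and
$\oint_{\fo_i}\partial H_j=\delta_{ij}$ with suitable orientations. Their periods $\Omega$ over the dual cycles, which lie in
this sheet, are purely imaginary. Hence
$\theta(z)=\sum_{l\in\Z^g}e^{\pi \mathrm i\, l\cdot\Omega l+2\pi \mathrm i\, l\cdot z}$ is positive on $\R^g$, by Poisson summation.
The Abel map $\A$ based at $\fp_\infty$ gives
\begin{equation}\label{freq}
\A(\fp_0)=\mathbf d,\quad \A(\fp)=\xi,\quad\A(\fq)=\eta,\qquad\text{where}\quad
\xi_j=\tfrac12H_j(-p^{-2}),\quad \eta_j=\tfrac12H_j(-q^{-2}).
\end{equation}

By Riemann's theorem \cite{Fay}, $D$ is the zero divisor of $\theta(\A+Z)$ with $Z=-\A(D)-K$, where $K$ is the Riemann constant.
The map $D\mapsto Z$ is a bijection of $\fo_1\times\dots\times\fo_g$ onto $\R^g/\Z^g$. Indeed, it is injective and its image lies
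in one coset of $\R^g/\Z^g$. Moreover, for real $Z$ the function $\theta(\A+Z)$ vanishes somewhere on each $\fo_j$, $j\ge1$. This is because $\A\in\R^g+\frac12\Omega_j$
there, modulo periods, and $e^{\pi\mathrm iz_j}\theta(z+\frac12\Omega_j)$ is real and antiperiodic in $z_j$ for real $z$.

By Abel's theorem the zeros of $Y$ other than $\fp_0$ correspond to $Z+\mathbf d$. If $Y^0$ denotes the function
with $Z=0$ and $C=1$, comparison of divisors gives
\[
\frac{Y}{Y^0}=\mathrm{const}\cdot\frac{\theta(\A+Z+\mathbf d)\,\theta(\A)}{\theta(\A+Z)\,\theta(\A+\mathbf d)}.
\]
Dividing the value at $\fp_\infty$ by the value at $\fp_0$, we see that $v$ is a fixed multiple of
$\sqrt C\,\theta(Z+\mathbf d)/\theta(Z)$. By \eqref{step} we have $\t Z=Z+\xi$ and $\h Z=Z+\eta$. As a result we obtain the solutions \eqref{sol}.

\subsection{Completeness}\label{sec-2-3}

Now let $u$ be any positive $\Lambda$-periodic solution, and put $X_1=u\t u$, $X_2=u\h u$, $\lambda=\kappa^2$.
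Eq.\eqref{mkdv} is the condition $\h L_1L_2=\t L_2L_1$ for
\begin{equation}\label{lax}
L_1=\begin{pmatrix}1&p\kappa X_1\\-p\kappa/X_1&1\end{pmatrix},\qquad
L_2=\begin{pmatrix}1&q\kappa X_2\\-q\kappa/X_2&1\end{pmatrix}.
\end{equation}
Choose an even $N>0$ with $(N,0)\in\Lambda$, and let $W=L_1(n+N-1,m)\cdots L_1(n,m)$.
As a M\"obius map of $y$, the matrix $L_1$ multiplies $(y-\mathrm iX_1)/(y+\mathrm iX_1)$ by
$(1+\mathrm ip\kappa)/(1-\mathrm ip\kappa)$. For $\operatorname{Im}\kappa>0$ it therefore sends the closed upper half-plane
into the open one. So $W$ has an attracting fixed point $y_+$ and a repelling one $y_-$, with
$\pm\operatorname{Im}y_\pm>0$, and its eigenvalues have different moduli. (At $\kappa=\mathrm i/p$ these points are the image and the kernel of $W$.)

The fixed point equation for $Y=\kappa y$ is
\begin{equation}\label{quad}
\gamma Y^2+2\lambda\alpha Y+\lambda\beta=0,
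\end{equation}
where $\gamma=-W_{21}/\kappa$, $\beta=W_{12}/\kappa$ and $\alpha=(W_{11}-W_{22})/(2\lambda)$ are real polynomials in $\lambda$,
with $\beta(0),\gamma(0)>0$. The gauge $\operatorname{diag}(u,1/u)$ turns $L_1$ into
$p\kappa\epsilon+\operatorname{diag}(u/\t u,\t u/u)$, where $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
Hence the coefficient of $\kappa^N$ in $W$ is scalar, and that of $\kappa^{N-1}$ is $\pm\epsilon$ times a positive diagonal matrix.
After cancelling the common factor of $\alpha,\beta,\gamma$ we may thus assume that $\deg\beta=\deg\gamma=g>\deg\alpha$, that
$\beta(0),\gamma(0)>0$, and that $\Delta=\beta\gamma-\lambda\alpha^2$ is monic. Since $y_\pm$ are finite and distinct,
all zeros of $\gamma$ and $\Delta$ are positive.

The functions $F=y_+-y_-$ and $F_1=1/y_--1/y_+$ map the upper half-plane to itself, and
\[F^2=-4\Delta/\gamma^2,\qquad F_1^2=-4\Delta/\beta^2.\]
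Suppose that $\Delta$ has a multiple zero at $\kappa_0^2$. One of $\beta,\gamma$ is nonzero there. The argument of the corresponding
function, $F$ or $F_1$, stays in $(0,\pi)$. So this function has a simple zero at $\kappa_0$, is holomorphic nearby, and is real on the real axis.
The difference of the eigenvalues of $W$ is $W_{21}F=-W_{12}F_1$. Their ratio is therefore holomorphic near $\kappa_0$ and real on the real axis.
It equals $1$ at $\kappa_0$, and by reflection it has modulus less than $1$ on both sides of the axis. This contradicts the maximum principle.
Thus $\Delta$ is as in \eqref{curve}.

Along $\kappa>0$, $\arg F$ equals $\pi/2$ on the bands. It drops by $\pi/2$ at each zero of $\Delta$ and rises by $\pi$ at each zero of
$\gamma$, counted with multiplicity. Hence $\gamma$ has exactly one zero in each closed gap, and the root $Y=(\mu-\lambda\alpha)/\gamma$ of \eqref{quad}
is one of the functions $Y_{D,C}$.

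The matrices \eqref{lax} conjugate $W$ to its shifts. So the curve is the same at all sites, and the functions $Y$ obey \eqref{ric}
with $X_1=u\t u$, $X_2=u\h u$. The denominator $1-pY/X_1$ vanishes at a point of $\fo_0$ with $0<k<\infty$. As $\t Y$ is finite there,
the numerator vanishes too, which forces $k=1/p$. Thus $X_1=pY(\fp)=v\t v$, and likewise $X_2=v\h v$. It follows that
$u=v\,b^{(-1)^{n+m}}$. Since $W$ is $\Lambda$-periodic, so is $Y$, which means that $(\xi_j,\eta_j)\in\Lambda^*$.

Conversely, if $(\xi_j,\eta_j)\in\Lambda^*$ for a curve \eqref{curve}, then the functions $Y$ of Sec.\ref{sec-2-1} are periodic and so
satisfy \eqref{quad}. They are not rational in $\lambda$. Hence $u$ determines both the curve and $Y$. We have proved the following.

\begin{proposition}\label{P1}
The positive $\Lambda$-periodic solutions of \eqref{mkdv} are exactly the functions \eqref{sol} on those curves \eqref{curve}
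whose frequencies \eqref{freq} satisfy $(\xi_j,\eta_j)\in\Lambda^*$ for $1\le j\le g$. Here $b=1$ unless $n+m$ is even for all $(n,m)\in\Lambda$.
The curve and $a,b,Z$ are determined by $u$.
\end{proposition}

\section{Periodicity conditions}\label{sec-3}

The substitution $x=(1+p^2\lambda)/(1+q^2\lambda)$ sends $-p^{-2},-q^{-2}$ to $0,\infty$. It sends $\Sigma$ to a set
\[
E=E_0\cup\dots\cup E_g,\qquad E_j=[e_{2j},e_{2j+1}],\qquad 1=e_0<e_1<\dots<e_{2g+1}=R,
\]
with $R=p^2/q^2$. Let $\omega_0,\omega_\infty$ be the harmonic measures of the complement of $E$ at $0$ and $\infty$. Then \eqref{freq} reads
\begin{equation}\label{edges}
V_{j+1}-V_j=\tfrac12\bigl(\omega_0(E_j),\,\omega_\infty(E_j)\bigr),\qquad 0\le j\le g.
\end{equation}
We must solve these equations for $E$. To do so we let $R$ vary as well. The sets $E$ then form a convex open set $\mathcal M_g\subset\R^{2g+1}$.

Put $\Pi=\prod_i(x-e_i)$, with $\sqrt\Pi\sim x^{g+1}$ at infinity. We recall the classical formulae (cf.\ \cite{Wi,DS}).
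The Green functions with poles at $\infty$ and $0$ are $G_\infty=\operatorname{Re}\Theta_\infty$ and $G_0=\operatorname{Re}\Theta_0$, where
\[
\Theta_\infty=\int_1^x\frac{B\,dx}{\sqrt\Pi},\qquad \Theta_0=\int_1^x\frac{A\,dx}{x\sqrt\Pi}.
\]
Here $A,B$ are polynomials of degree $g$, $B$ is monic, $A(0)=-\sqrt{\Pi}(0)$, and both integrands have zero integral over every gap.
Each of $A,B$ has one zero in each gap. Let $c_1,\dots,c_g$ be the zeros of $B$, and let $c_0=0$.
The densities of $\omega_\infty,\omega_0$ are $|\Theta_\infty'|/\pi$ and $|\Theta_0'|/\pi$. Defining
\[ r=\frac{A}{xB},\qquad t=G_\infty(0)=G_0(\infty),\]
we have $d\omega_0=r\,d\omega_\infty$ and
\begin{equation}\label{pot}
\int\log|z-y|\,d\omega_\infty(y)=G_\infty(z)+\log\capa E,\qquad
\int\log|z-y|\,d\omega_0(y)=G_0(z)+\log|z|-t .
\end{equation}

\subsection{Convexity}\label{sec-3-1}

The ratio $\varphi=G_0/G_\infty$, extended by $r$ on $E$, is continuous on $(0,\infty)$. For $\sigma>0$ consider the polynomial
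$N_\sigma=A-\sigma xB$ of degree $g+1$, which is the numerator of $(G_0-\sigma G_\infty)'$. By Rolle's theorem it has a zero in each gap,
and every solution of $\varphi=\sigma$ produces one further zero. So $\varphi$ is injective. Since $\varphi(0+)=\infty$, it is strictly decreasing.

In particular $r$ strictly decreases on $E$. The number $\sigma_j$ obtained from \eqref{edges} is the $\omega_\infty$-mean of $r$ on $E_j$.
Thus \emph{the points $V_j$ form a chain}, which we denote by $\Gamma(E)$.

For $\sigma=\varphi(c_j)$, $j\ge1$, the polynomial $N_\sigma$ has a zero on each side of $c_j$ in the $j$-th gap. It cannot have a third one there, so $A(c_j)\ne0$.
Hence $G_0'(c_j)=\varphi'(c_j)G_\infty(c_j)<0$. Since also $G_\infty''(c_j)<0$ and $G_\infty'(0)<0$, we get
\begin{equation}\label{r}
r(x)=\sum_{j=0}^g\frac{\nu_j}{x-c_j},\qquad \nu_j>0 .
\end{equation}

\subsection{Three inequalities}\label{sec-3-2}

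First, let $\sigma\in r(E)$. Then $N_\sigma$ has a zero $z_0\in E$ and a zero $z_j$ in each gap, and
$1-r(y)/\sigma=\prod_{j=0}^g(y-z_j)/(y-c_j)$. By \eqref{pot},
\[\int\log|1-r/\sigma|\,d\omega_\infty=\sum_{j=0}^g\bigl(G_\infty(z_j)-G_\infty(c_j)\bigr).\]
The term $j=0$ is $-t$. The others are nonpositive, because $G_\infty$ attains its maximum over the $j$-th gap at $c_j$. Hence
\begin{equation}\label{I1}
t\le\int\log\frac{\sigma}{|r-\sigma|}\,d\omega_\infty,\qquad \sigma\in r(E).
\end{equation}
This holds for all $g\geq0$. From now on we take $g\ge1$, so that $\sigma_0>1$.

Secondly, $G_0-G_\infty+\log|x|$ is harmonic off $E$, also at $0$ and $\infty$, so it is at most $\log R$. At $x=\frac12$ we have
$\varphi>\sigma_0$, and $G_\infty\ge t-\log2$ by \eqref{pot}. Hence
\begin{equation}\label{I2}
(\sigma_0-1)(t-\log2)\le\log 2R .
\end{equation}

Thirdly, we bound $R$ from above. The nonnegative functions $\log\frac{R-1}{y-1}$ and $\log\frac{R-1}{R-y}$ have the same $\omega_\infty$-integral
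$I=\log\frac{R-1}{\capa E}$. Integrating them against $\omega_0$ and using \eqref{pot}, we find
\[t+\log(R-1)\le r(1)I,\qquad t+\log(1-1/R)\ge r(R)I .\]
Therefore $\log R\le(r(1)-r(R))I\le(r(1)/r(R)-1)\,t$.

It remains to estimate $r(1)$ and $r(R)$ by the chain. Write $e=e_1$, and let $\omega^\circ$ be the arcsine probability measure on $E_0=[1,e]$,
for which $\int d\omega^\circ/x=e^{-1/2}$. On $E_0$ the density $d\omega_\infty/d\omega^\circ$ is proportional to
$\prod_{j\ge1}(c_j-x)/\sqrt{(e_{2j}-x)(e_{2j+1}-x)}$, which decreases. As $r$ decreases too, Chebyshev's inequality gives
$\sigma_0\ge\int r\,d\omega^\circ$. By \eqref{r}, the function $xr(x)$ is concave and decreasing on $E_0$. Replacing it by its chord we obtain
\[
\sigma_0\ge\frac{r(1)+\sqrt e\,r(e)}{1+\sqrt e}
=\sqrt{r(1)r(e)}+\frac{\bigl(\sqrt{r(1)}-\sqrt{r(e)}\bigr)\bigl(\sqrt{r(1)}-\sqrt{e\,r(e)}\bigr)}{1+\sqrt e}\ge\sqrt{r(1)r(e)} .
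\]
Since $r(e)>\sigma_1$, this gives $r(1)<\sigma_0^2/\sigma_1$. The inversion $x\to R/x$ interchanges the two poles, and yields
$r(R)>\sigma_g^2/\sigma_{g-1}$. As a result,
\begin{equation}\label{I3}
\log R\le(S^3-1)\,t,\qquad S=S(\Gamma)=\sigma_0/\sigma_g .
\end{equation}

\subsection{Isoperiodic flow}\label{sec-3-3}

Consider a tangent vector to $\mathcal M_g$, denoted by a dot, with $\dot\Gamma=0$. We start from the usual argument of Whitham theory (cf.\ \cite{Kr,BK,GS}).
The periods and residues of $d\Theta_0$ and $d\Theta_\infty$ are stationary. So at fixed $x$ the derivatives $\dot\Theta_0,\dot\Theta_\infty$ are single-valued odd
functions on the curve, with at most simple poles at the branch points and no other poles. That is,
$\dot\Theta_0=f_0/\sqrt\Pi$ and $\dot\Theta_\infty=f_\infty/\sqrt\Pi$ with polynomials of degree at most $g+1$. Expansion at $e_i$ gives
\begin{equation}\label{fe}
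f_\infty(e_i)=-\dot e_iB(e_i),\qquad f_0(e_i)=-\dot e_iA(e_i)/e_i .
\end{equation}
The polynomial $xBf_0-Af_\infty$ has degree at most $2g+2$ and vanishes at every $e_i$. Evaluating it at $x=0$ we find
\begin{equation}\label{whit}
xBf_0-Af_\infty=\dot t\,\Pi .
\end{equation}

Now choose $\sigma$ with $r(e_2)<\sigma<r(e_1)$. Then $\varphi=\sigma$ somewhere in the first gap, so $N_\sigma$ has two zeros there.
Consequently \emph{all} its zeros $z_0,\dots,z_g$ are simple and lie in gaps. With $f=f_0-\sigma f_\infty$, Eqs.\eqref{fe} and \eqref{whit} become
\[\dot e_i/e_i=-f(e_i)/N_\sigma(e_i),\qquad xBf-N_\sigma f_\infty=\dot t\,\Pi .\]
The second relation gives the values $f(z_l)$. Expanding $f/N_\sigma$ in partial fractions we arrive at
\begin{equation}\label{flow}
\frac{\dot e_i}{e_i}=\mathrm{const}+\dot t\sum_{l=0}^g\frac{\chi_l}{e_i-z_l},\qquad
\chi_l=-\frac{\Pi(z_l)}{z_l^2B(z_l)^2\,r'(z_l)}>0,
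\end{equation}
where the sign follows from \eqref{r} and from $\Pi>0$ in the gaps.

If $\dot t=0$, then $\dot e_0=0$ forces all $\dot e_i=0$. If $\dot t=1$, then \eqref{flow} and \eqref{whit} give, with $h_j=G_\infty(c_j)$,
\[
\frac{\dot R}{R}=\sum_l\chi_l\Bigl(\frac1{R-z_l}+\frac1{z_l-1}\Bigr)>0,\qquad
\dot h_j=\frac{f_\infty(c_j)}{\sqrt\Pi(c_j)}=-\frac1{c_jG_0'(c_j)}>0 .
\]
Let $\mathcal C_g\subset\R^{2g}$ be the open set of chains of genus $g$. We have obtained the following.

\begin{lemma}\label{L1}
The map $\Phi=(\Gamma,t):\mathcal M_g\to\mathcal C_g\times(0,\infty)$ is a local diffeomorphism. Along the flow of
$\partial/\partial t$, which keeps $\Gamma$ fixed, $R$ and $h_1,\dots,h_g$ strictly increase.
\end{lemma}

\subsection{Closing of gaps}\label{sec-3-4}

Consider a sequence in $\mathcal M_g$ whose chains converge to some $\Gamma\in\mathcal C_g$, and whose values of $t$ have a finite limit.
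By \eqref{I3} the numbers $R$ are bounded, so we may assume that all endpoints converge. Using \eqref{pot} at $z=0$ and at $z\in E_j$ we have
\[-t\le\log\capa E\le\omega_\infty(E_j)\log|E_j|+\log R .\]
Thus no band shrinks to a point, and the only possible degeneration is that some gaps close.

A closing gap contributes to $\Theta_0'$ and $\Theta_\infty'$ a factor $(x-c)/\sqrt{(x-e_{2j-1})(x-e_{2j})}$ with $c$ in the gap.
This factor tends to $1$ away from the gap. The integral of its modulus over any interval of length $\ell$ containing the gap is $O(\ell)$.
So the normalising conditions, the measures of the bands and $t$ all pass to the limit, and $h_j\to0$ for a closing gap.
The limit set $E$ has smaller genus, and it is a union of intervals $E_0,\dots,E_g$ which still satisfy \eqref{edges}.

Suppose that the $j$-th gap has closed. The function $r$ of the limit set is continuous on the interval $E_{j-1}\cup E_j$. So it takes every value
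$\sigma\in J_j=[\sigma_j,\sigma_{j-1}]$, and we may average \eqref{I1} over $J_j$. For real $s$, direct integration shows that the mean of
$-\log|s-\sigma|$ over $J_j$ is at most $\log\bigl(6/\operatorname{diam}(J_j\cup\{s\})\bigr)$.
As $r$ decreases, for $s\in r(E_i)$ this diameter is at least
\[ d_{ij}=\sigma_{\min(i+1,\,j-1)}-\sigma_{\max(i-1,\,j)}>0 .\]
We therefore introduce the continuous function on $\mathcal C_g$
\begin{equation}\label{T}
T(\Gamma)=\max_{1\le j\le g}\ \sum_{i=0}^g w_i\log\frac{6\sigma_0}{d_{ij}},\qquad w_i=2(\eta_{i+1}-\eta_i),
\end{equation}
and reach the following conclusion.

\begin{lemma}\label{L2}
Let $\Phi$ converge to $(\Gamma,t)\in\mathcal C_g\times[0,\infty)$ along a sequence in $\mathcal M_g$. Then either a subsequence converges in $\mathcal M_g$,
or along a subsequence some gap closes. In the second case $h_j\to0$ for that gap, and $t\le T(\Gamma)$.
\end{lemma}

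\subsection{Existence and uniqueness}\label{sec-3-5}

The $h_j$ increase along the flow. By Lemma \ref{L2}, the flow can therefore be continued forward for all $t$.

In the coordinates $w_i$ and $\sigma_{j-1}/\sigma_j$, the set $\mathcal C_g$ is the product of an open simplex and $(1,\infty)^g$, which is convex.
Let $\mathcal U$ be a relatively compact, open, convex subset. Take $\tau>\sup_{\mathcal U}T$ and put $\mathcal W=\mathcal U\times(\tau,\infty)$.
By the two lemmas, $\Phi:\Phi^{-1}(\mathcal W)\to\mathcal W$ is a proper local diffeomorphism. So it is a covering, and the covering is trivial because $\mathcal W$ is convex.

Given a chain $\Gamma$, let $\mathcal U$ contain both $\Gamma$ and the chain of some $E\in\mathcal M_g$. Moving $E$ along the flow shows that
the covering is not empty. Hence $\Gamma$ is the chain of some set.

Next suppose that $\Phi(E)=\Phi(E')$. Join $E$ to $E'$ by a segment in $\mathcal M_g$, and let $\mathcal U$ contain the chains of all its points.
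Move each point of the segment forward along the flow to one common level $t>\tau$. We obtain a path in $\Phi^{-1}(\mathcal W)$, which lies in a single sheet.
Its ends have the same image, so they coincide. Flowing back gives $E=E'$. Thus $\Phi$ is injective.

It follows that the sets with a given chain $\Gamma$ form a single trajectory, parametrised by an interval $t_*<t<\infty$.
As $t\downarrow t_*$ there is no limit point in $\mathcal M_g$, so $t_*\le T(\Gamma)$ by Lemma \ref{L2}. Along the trajectory $R$ increases strictly,
from a limit which we call $\rho(\Gamma)^2$, and by \eqref{I2} it tends to infinity. Hence \eqref{edges} has exactly one solution with $R=p^2/q^2$
if $p/q>\rho(\Gamma)$, and none otherwise. By \eqref{I3} we have $2\log\rho\le(S^3-1)T$.

For a lower bound we compare $E$ with the full interval $[1,R]$. For that interval $r=\sqrt R/x$, and the harmonic measures $2\xi,2\eta$ of a
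subinterval $[1,x]$ satisfy $\tan\pi\xi=\sqrt R\tan\pi\eta$. The numbers $2\xi_j,2\eta_j$ are the integrals of $H_j$ against the same two measures, and $0\le H_j\le1$.
As $\sqrt R/x$ decreases, the first integral is largest, for a given value of the second, when $H_j$ is replaced by the indicator function of some $[1,x]$.
Hence $\tan\pi\xi_j\le\sqrt R\tan\pi\eta_j$. For $g=1$ the limit set at $t_*$ is a full interval, so equality holds there.

Finally we return to Proposition \ref{P1}. There are finitely many chains with $V_1,\dots,V_g\in\Lambda^*$. For each corresponding curve the map $(a,b,Z)\mapsto u$ is
continuous, injective and proper into the space of positive functions on $\Z^2/\Lambda$. Its images are disjoint, closed and connected, so they are the components
of the solution set. We have proved the main result.

\begin{theorem}\label{T1}
Each chain $\Gamma$ has a threshold $\rho(\Gamma)$, depending on $\Gamma$ alone, with the following property.
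For all $p>q>0$ and all $\Lambda$, the connected components of the set of positive $\Lambda$-periodic solutions of \eqref{mkdv} correspond
bijectively to the chains with
\[V_1,\dots,V_g\in\Lambda^*\qquad\text{and}\qquad \rho(\Gamma)<p/q .\]
The component of $\Gamma$ consists of the functions \eqref{sol} on a single curve of genus $g$. It is homeomorphic to
$\R^2\times\R^g/\Z^g$ if $n+m$ is even on $\Lambda$. Otherwise $b=1$ and it is homeomorphic to $\R\times\R^g/\Z^g$.
For $g=0$ we have $\rho=1$. For $g\ge1$, with $S$ and $T$ as in \eqref{I3} and \eqref{T},
\begin{equation}\label{rho}
\max_{1\le j\le g}\frac{\tan\pi\xi_j}{\tan\pi\eta_j}\le\rho(\Gamma)\le\exp\Bigl(\tfrac12\bigl(S^3-1\bigr)T\Bigr),
\end{equation}
with equality on the left when $g=1$.
\end{theorem}

In particular, a positive $\Lambda$-periodic solution other than $a\,b^{(-1)^{n+m}}$ exists if and only if
\begin{equation}\label{crit}
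q\tan\pi\xi<p\tan\pi\eta\quad\text{for some }(\xi,\eta)\in\Lambda^*\text{ with }0<\eta<\xi<\tfrac12 .
\end{equation}
For example, on the $N\times N$ torus there is no such solution when $N\le4$. For $N=5$ the only available vertex is $(\frac25,\frac15)$.
So there is one family of such solutions if $p/q>2+\sqrt5$, and none otherwise.

\section{Case of large periods}\label{sec-4}

Fix $p>q>0$ and take $\Lambda=N\Z\times M\Z$. Let $\mathcal N$ be the number of components in Theorem \ref{T1}, and $g_{\max}$ their largest genus.
By Lemma \ref{L1}, the chains of the sets $E\in\mathcal M_g$ with $R<p^2/q^2$ fill a nonempty open set, on which $\rho<p/q$. So any given genus
occurs once $N$ and $M$ are large. To find the rate of growth we use Jarn\'ik's polygons \cite{Ja} and the deletion of vertices as in \cite{Ar}.
What has to be added is control of their thresholds.

Let $N,M\to\infty$ with $N/M$ and $M/N$ bounded. Fix $0<\varepsilon\le1$ and put $\delta=N^{-1/4}$. Consider the primitive vectors $(x,y)$ of $\Lambda^*$ in the triangle
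\[|x-y|\le\varepsilon(x+y),\qquad x+y\le\ell,\]
where $\ell$ is of order $N^{-2/3}$. The triangle has area $\varepsilon\ell^2/2$ and centroid $(\ell/3,\ell/3)$. By M\"obius inversion,
the number $K$ of these vectors and their sum are
\begin{equation}\label{count}
K=\frac{3\varepsilon NM\ell^2}{\pi^2}\,(1+o(1)),\qquad
\sum(x,y)=\frac{\varepsilon NM\ell^3}{\pi^2}\,(1,1)+O(N^{-1/3}\log N).
\end{equation}
The last error is $o(\delta)$. If $\varepsilon NM\ell^3/\pi^2=\frac12\pm\delta$, then
\begin{equation}\label{J}
K\ell\to\tfrac32,\qquad K\sim J\,(\varepsilon NM)^{1/3},\qquad J=3/(2\pi)^{2/3}.
\end{equation}

\subsection{Upper bounds}

The first $g$ edges of a chain are pairwise nonparallel vectors of $\Lambda^*$ in the open quadrant, with $\sum(x+y)<1$.
Taking $\varepsilon=1$ and the plus sign, the $K$ primitive vectors with smallest $x+y$ already have $\sum(x+y)>1$. Hence $g_{\max}\le K$.

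The set of these edges determines the chain. So for any $\beta>0$,
\[\mathcal N\le e^\beta\prod_{i,j\ge1}\bigl(1+e^{-\beta(i/N+j/M)}\bigr)\le\exp(\beta+NM/\beta^2).\]
The choice $\beta=(NM)^{1/3}$ gives $\log\mathcal N\le2(NM)^{1/3}$.

\subsection{Lower bounds}

Take $\varepsilon<1$ and the minus sign, and put $s=(1+\varepsilon)/(1-\varepsilon)$. The $K$ vectors have ratios $x/y\in[1/s,s]$.
We form a chain as follows. Its first edge is a point of $\Lambda^*$ nearest to $\delta(s^2,1)/(1+s^2)$. Next come the $K$ vectors, in order of decreasing ratio.
The last edge ends at $(\frac12,\frac12)$, and by \eqref{count} it equals $\delta(1,s^2)/(1+s^2)+o(\delta)$.
For large $N$ this is a chain of genus $K+1$ with $V_1,\dots,V_{K+1}\in\Lambda^*$.

Deleting any subset of $V_2,V_4,\dots,V_{2\lfloor K/2\rfloor}$ gives $2^{\lfloor K/2\rfloor}$ chains. We estimate their thresholds uniformly.
They all have $\sigma_0\to s^2$ and $S\to s^4$. The two end edges have weights $w_i=O(\delta)$, and the other edges have $w_i\le4\ell$.
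The ratios of two of our primitive vectors differ by at least $d=1/(NM\ell^2)$. The ratio of a merged edge lies between those of its two parts.
So consecutive $\sigma_i$ always differ by at least $d$, and $d_{ij}\ge d\max(1,|i-j|-1)$. Using $\sum w_i=1$ and $\log(K^K/K!)\le K$ we get
\begin{align*}
T&\le\log\frac{6\sigma_0}{dK}+\max_j\sum_iw_i\log\frac{K}{\max(1,|i-j|-1)}\\
&\le\log\frac{6\sigma_0}{dK}+4\ell\,(2K+3\log K)+O(\delta\log K)=\log\frac{2\pi^2s^2}{\varepsilon}+12+o(1).
\end{align*}
Since $\log2\pi^2<3$, it follows from \eqref{rho} that for large $N$ all these chains satisfy
\begin{equation}\label{Psi}
2\log\rho(\Gamma)<\Psi(\varepsilon):=(s^{12}-1)\bigl(15+\log(s^2/\varepsilon)\bigr).
\end{equation}
The function $\Psi$ is finite on $(0,1)$ and tends to $0$ as $\varepsilon\to0$. Together with Theorem \ref{T1} this gives the following.

\begin{theorem}\label{T2}
Let $p>q>0$ and choose $\varepsilon\in(0,1)$ with $\Psi(\varepsilon)\le2\log(p/q)$. As $N,M\to\infty$ with $N/M$ and $M/N$ bounded,
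\[
J\varepsilon^{1/3}-o(1)\le\frac{g_{\max}}{(NM)^{1/3}}\le J+o(1),\qquad
\frac{\log2}{2}\,J\varepsilon^{1/3}-o(1)\le\frac{\log\mathcal N}{(NM)^{1/3}}\le2 .
\]
Such an $\varepsilon$ always exists, and one may let $\varepsilon\to1$ as $p/q\to\infty$. So $J=3/(2\pi)^{2/3}$ is the best constant in an upper bound for $g_{\max}$ valid for all $p,q$.
\end{theorem}

\section{Cases of other quadrilateral equations}\label{sec-5}

Let $v$ and $Y$ come from any family in Theorem \ref{T1}. Both are $\Lambda$-periodic. They give solutions of three BTs listed in \cite{ZZ}.
We write only the $n$-part of each BT. The $m$-part has $q$ and hats in place of $p$ and tildes.

First, the system $\t w-w=p\,v\t v$ is compatible by \eqref{mkdv}. Its solution has positive periodic increments, and it satisfies the Q1(0) equation
\[p^2(w-\h w)(\t w-\th w)=q^2(w-\t w)(\h w-\th w).\]

Secondly, define $w$ by $Y=v^2\bigl(k-w+O(1/k)\bigr)$ at $\fp_\infty$. The next order of \eqref{ric} gives $v^2-\t v^2=p\,v\t v(w+\t w)$.
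By \cite[Sec.2.5]{ZZ}, this BT takes solutions of \eqref{mkdv} to solutions of the A1* equation
\begin{multline*}
(P-Q)\bigl[P(w-\t w+\h w-\th w)^2-Q(w-\h w+\t w-\th w)^2\bigr]\\
+4(w-\th w)(\t w-\h w)\bigl[P(w+\h w)(\t w+\th w)-Q(w+\t w)(\h w+\th w)\bigr]=0
\end{multline*}
with $P=-4/p^2$, $Q=-4/q^2$. Thus $w$ is a real $\Lambda$-periodic solution of A1*.

Thirdly, fix $0<k<1/p$ and let $Y_\pm$ be the values of $Y$ at the points $\pm k$ of $\fo_0$. Define $\psi_\pm$ by
\[\sqrt{1-p^2k^2}\;\t\psi_\pm=(1-pY_\pm/X_1)\,\psi_\pm\]
and its $m$-counterpart. These are compatible, being the second components of the linear system given by \eqref{lax} with normalised determinants.
By \eqref{ric} the product $\psi_+\psi_-(Y_+-Y_-)$ is constant, and we set it equal to $k$. Then $U_\pm=v\psi_\pm$ satisfy
\[U_+\t U_--\t U_+U_-=p',\qquad p'=pk/\sqrt{1-p^2k^2}.\]
This is the system obtained in \cite[Sec.2.1]{ZZ} from the addition formula of the sine. It is shown there that $z=U_+U_-$ then solves the H3* equation
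\[
(P-Q)\bigl[P(z\h z-\t z\th z)^2-Q(z\t z-\h z\th z)^2\bigr]+(z-\th z)(\t z-\h z)\bigl[(z-\th z)(\t z-\h z)PQ-4(P-Q)\bigr]=0
\]
with $P=4/p'^2$, $Q=4/q'^2$. As a result $z=kv^2/(Y_+-Y_-)$ is a positive $\Lambda$-periodic solution of H3*.

\section{Conclusion and discussion}\label{sec-6}

We have solved the doubly periodic problem of the lpmKdV equation in the class of positive functions. The frequencies of a solution always form a convex chain,
and the chain determines the spectral curve. As $p/q$ grows, each lattice chain appears once and never disappears. No tuning of the spacing parameters is needed,
and every genus occurs on all sufficiently large rectangular tori. Convexity also limits the genus. On the $N\times N$ torus the monodromy matrix leaves room for a genus of order $N$,
but the true maximum is of order $N^{2/3}$. The solutions are collected in Table 1.

\begin{center}\small
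\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lllll}
\hline
No.&equation&BT&solution&property\\
\hline
1&lpmKdV& &\eqref{sol}&all positive periodic solutions\\
2&Q1(0)&$\t w-w=pv\t v$&sum of the increments&periodic increments\\
3&A1*&$v^2-\t v^2=pv\t v(w+\t w)$&$w=\lim_{k\to\infty}(k-Y/v^2)$&real, periodic\\
4&H3*&$U_+\t U_--\t U_+U_-=p'$&$z=kv^2/(Y_+-Y_-)$&positive, periodic\\
\hline
\end{tabular}

\smallskip
{\scriptsize{\bf Table 1.} Solutions attached to a chain with $V_1,\dots,V_g\in\Lambda^*$ and $\rho(\Gamma)<p/q$.}
\end{center}

Several questions remain. Completeness is proved only for the first line of the table. Solutions that change sign, such as the sine solution of \cite{ZZ}, and complex
solutions are not classified here. For $g\ge2$ we have the bounds \eqref{rho} but no closed formula for $\rho(\Gamma)$. We also do not know whether
$g_{\max}/(NM)^{1/3}$ has a limit for fixed $p/q$.

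\begin{thebibliography}{99}\small
\bibitem{ABS} V.E. Adler, A.I. Bobenko, Yu.B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, Commun. Math. Phys. 233 (2003) 513--543.
\bibitem{AN} J. Atkinson, M. Nieszporski, Multi-quadratic quad equations: integrable cases from a factorised-discriminant hypothesis, Int. Math. Res. Not. (2014), arXiv:1204.0638.
\bibitem{NA} F.W. Nijhoff, J. Atkinson, Elliptic $N$-soliton solutions of ABS lattice equations, Int. Math. Res. Not. (2010), arXiv:0911.0461.
\bibitem{LSZZ} X. Li, Y. Shi, D.J. Zhang, R. Zhu, Elliptic soliton solutions of lattice eigenfunction equations of the KdV type, arXiv:2610.41088.
\bibitem{BP} A.I. Bobenko, U. Pinkall, Discrete surfaces with constant negative Gaussian curvature and the Hirota equation, J. Differential Geom. 43 (1996) 527--611.
\bibitem{CZ} C.W. Cao, G.Y. Zhang, A finite genus solution of the Hirota equation via integrable symplectic maps, J. Phys. A 45 (2012) 095203.
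\bibitem{XCN} X.X. Xu, C.W. Cao, F.W. Nijhoff, Algebro-geometric integration of the Q1 lattice equation via nonlinear integrable symplectic maps, arXiv:2005.12765.
\bibitem{ZZ} D.D. Zhang, D.J. Zhang, Addition formulae, B\"acklund transformations, periodic solutions and quadrilateral equations, arXiv:1801.01321.
\bibitem{Kr} I.M. Krichever, Spectral theory of two-dimensional periodic operators and its applications, Russian Math. Surveys 44:2 (1989) 145--225.
\bibitem{BK} R.F. Bikbaev, S.B. Kuksin, On the parametrization of finite-gap solutions by frequency and wavenumber vectors and a theorem of I. Krichever, Lett. Math. Phys. 28 (1993) 115--122.
\bibitem{GS} P.G. Grinevich, M.U. Schmidt, Period preserving nonisospectral flows and the moduli space of periodic solutions of soliton equations, Physica D 87 (1995) 73--98.
\bibitem{DS} V. Dragovi\'c, V. Shramchenko, Isoharmonic deformations and constrained Schlesinger systems, arXiv:2112.04110.
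\bibitem{CS} E. Carberry, M.U. Schmidt, The closure of spectral data for constant mean curvature tori in $S^3$, arXiv:1202.4517.
\bibitem{HOS} N. Hasse, R. Ogilvie, M.U. Schmidt, A new invariant for doubly periodic solutions of the sinh-Gordon equation, arXiv:2610.39935.
\bibitem{Fay} J.D. Fay, Theta Functions on Riemann Surfaces, Lecture Notes in Math. 352, Springer, 1973.
\bibitem{Wi} H. Widom, Extremal polynomials associated with a system of curves in the complex plane, Adv. Math. 3 (1969) 127--232.
\bibitem{Ja} V. Jarn\'ik, \"Uber die Gitterpunkte auf konvexen Kurven, Math. Z. 24 (1926) 500--518.
\bibitem{Ar} V.I. Arnold, Statistics of integral convex polygons, Funct. Anal. Appl. 14 (1980) 79--81.
\end{thebibliography}
\end{document}
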